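\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}

\title[Divisor sums in short intervals]{The variance of divisor sums in short intervals\\ via a damped Voronoi series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lester obtained an asymptotic formula for the variance of sums of the $k$-fold divisor function over intervals of length $x^{1-1/k}/L$, unconditionally for $k=3$ and on the Lindel\"of hypothesis for all $k\ge3$. We give a short proof which needs neither stationary phase nor a truncated Perron formula. It also widens the unconditional range from $L\ll x^{1/12-\varepsilon}$ to $L\ll x^{1/9-\varepsilon}$.
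\end{abstract}

\maketitle

\section{Introduction and main results}

For an integer $k\ge2$ define $d_k(n)$ by $\zeta^k(s)=\sum_{n\ge1}d_k(n)n^{-s}$, and for $x>0$ put
\[
\Delta_k(x)=\sum_{n\le x}d_k(n)-\Res_{s=1}\Big(\zeta^k(s)\frac{x^s}{s}\Big).
\]
The variance of the sum of $d_k(n)$ over $x<n\le x+h$ is the mean square of $\Delta_k(x+h)-\Delta_k(x)$.

For $k=2$ this variance was determined by Jutila \cite{Jutila} and Ivi\'c \cite{Ivic}, starting from Voronoi's formula. For $k\ge3$ the pointwise error in the truncated Voronoi formula is too large for this purpose. Lester \cite{Lester} overcame the difficulty by treating the high frequencies in mean square, in the manner of Selberg \cite{Selberg}. His formula agrees with a conjecture of Keating, Rodgers, Roditty-Gershon and Rudnick \cite{KRRR}, which also covers shorter intervals (see also \cite{BC}). The purpose of this note is to give a simpler proof of Lester's formula.

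The constants that occur are
\[
a_k=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{j\ge0}\frac{d_k(p^j)^2}{p^j},\qquad
\gamma_k=\int_1^2x^{1-\frac1k}\,dx,\qquad
C_k=\frac{\gamma_k\,k^{k^2-1}a_k}{\Gamma(k^2)}.
\]
We begin with the unconditional statement, which is \cite[Theorem 1.1]{Lester} with $\frac19$ in place of $\frac1{12}$.

\begin{theorem}\label{thm3}
Fix $\varepsilon>0$. For $2\le L\ll X^{\frac19-\varepsilon}$,
\[
\frac1X\int_X^{2X}\Big(\Delta_3\Big(x+\frac{x^{2/3}}L\Big)-\Delta_3(x)\Big)^2dx
=C_3\frac{X^{2/3}}{L}(\log L)^8+O\Big(\frac{X^{2/3}}L(\log L)^7\Big).
\]
\end{theorem}

The conditional statement is \cite[Theorem 1.2]{Lester}.

\begin{theorem}\label{thmk}
Fix $k\ge3$ and $\varepsilon>0$. If the Lindel\"of hypothesis holds, then for $2\le L\ll X^{\frac1{k(k-1)}-\varepsilon}$,
\begin{multline*}
\frac1X\int_X^{2X}\Big(\Delta_k\Big(x+\frac{x^{1-\frac1k}}L\Big)-\Delta_k(x)\Big)^2dx\\
=C_k\frac{X^{1-\frac1k}}{L}(\log L)^{k^2-1}+O\Big(\frac{X^{1-\frac1k}}L(\log L)^{k^2-2}\Big).
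\end{multline*}
\end{theorem}

\noindent\textbf{Remark.} Theorem \ref{thm3} reaches intervals of length $X^{5/9+\varepsilon}$. The exponent $5/9$ already occurs in Tong's work \cite{Tong} on the mean square of $\Delta_3$ (see \cite{CTZ}), and in an upper bound of Cao, Tanigawa and Zhai for the present variance (quoted in \cite[\S1]{BaCa}). We do not know of an earlier statement of the asymptotic formula in this range.

\medskip

The heart of the matter is to approximate the increments of $\Delta_k$ in mean square by a trigonometric sum. In \cite{Lester} this takes several steps. Perron's integral is truncated and moved twice, the horizontal segments being controlled by pointwise bounds for $\zeta$. Its upper part is bounded in mean square, and its lower part is evaluated by the stationary phase analysis of Friedlander and Iwaniec \cite{FI}. A further argument then makes the length of the resulting sum independent of $x$. The later papers \cite{BaCa} and \cite{Leung} also rest on the analysis in \cite{FI}. Tong's method \cite{Tong,CTZ} smooths $\Delta_k$ first, and then needs asymptotic expansions of generalized Bessel functions.

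We go in the opposite direction. We write down the expected trigonometric series, with an exponential damping factor, and compute its Mellin transform. This is Euler's integral for $\Gamma$, so the answer is exact. Stirling's formula and the functional equation show that it is close to $\zeta^k(s)$, and Plancherel's theorem turns this into the required approximation. No oscillatory integral has to be evaluated asymptotically. The only input beyond basic facts about $\zeta$ and $\Gamma$ is the moment bound \eqref{moment}, which \cite{Lester} uses as well.

Several of the ideas are borrowed. The plan of combining a Voronoi-type sum with Plancherel's theorem is Lester's, and the calculation in Section 3 is a streamlined form of his and Jutila's. Exponentially damped series were used for $\Omega$-results by Hardy \cite{Hardy} and by Szeg\H{o} and Walfisz \cite{SW}. The comparison of a product of gamma factors with a single one is familiar from the work of Kaczorowski and Perelli \cite{KP} on non-linear twists.

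\medskip

\noindent\textbf{Notation.} We write $t=\im s$, and $\int_{(c)}$ for an integral up the line $\re s=c$. The letter $\eta$ denotes an arbitrarily small positive number. Implied constants may depend on $k$, $\varepsilon$, $\eta$ and the number $\delta$ below, but not on $X$, $L$, $M$ or $T$. We may assume that $X$ is large.

\section{Main proposition}

Fix $k\ge3$ and a number $0\le\delta<\frac1{2k}$ such that, for every $\eta>0$,
\begin{equation}\label{moment}
\int_0^Y|\zeta(\tfrac12+\delta+it)|^{2k}\,dt\ll Y^{1+\eta}\qquad(Y\ge1).
\end{equation}
The Lindel\"of hypothesis permits $\delta=0$. For $k=3$ the bound holds unconditionally with $\delta=\frac1{12}$, by a theorem of Heath-Brown \cite{HB} (see also \cite[Theorem 8.4]{IvicBook}).

Let $L\ge2$ and put
\[
\beta=\frac12-\frac1{2k},\qquad U=X^{\frac1k},\qquad x'=x+\frac{x^{1-\frac1k}}{L},\qquad S(x)=\Delta_k(x')-\Delta_k(x).
\]
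We use the norm
\[
\|g\|^2=\frac1{X^{1+2\beta}}\int_X^{2X}|g(x)|^2\,dx,
\]
so that the variance in the theorems is $X^{1-\frac1k}\|S\|^2$. Given a parameter $1\le M\le U$, set $T=MU$ and define
\[
f(y)=\frac2{\sqrt k}\,y^{-\beta}\,e^{-2\pi ky^{1/k}/T}\cos\Big(2\pi ky^{1/k}+\frac{k-1}4\pi\Big),
\]
\[
p(y)=\sum_{n\ge1}d_k(n)f(ny),\qquad P(x)=\int_x^{x'}p(y)\,dy.
\]
For $y\asymp X$ the damping takes effect at $n\asymp M^k$.

\begin{proposition}\label{approx}
For $1\le M\le U$ we have
\[
\|S-P\|^2\ll L^{-2}+X^{\eta}M^{2k\delta-1}.
\]
\end{proposition}

The proof takes place on the line $\re s=\sigma$, where $\sigma=\frac12-\delta$. Recall the functional equation $\zeta(s)=\chi(s)\zeta(1-s)$, in which
\begin{equation}\label{chi}
\chi(s)=(2\pi)^{s-1}\Gamma(1-s)\sum_{\pm}e^{\pm i\pi(1-s)/2}.
\end{equation}
Since $|\chi(\sigma+it)|\asymp(1+|t|)^{\delta}$ and $2k\delta<1$, summing \eqref{moment} over dyadic ranges gives
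\begin{equation}\label{weighted}
\int_{\mathbb R}\frac{|\zeta(\sigma+it)|^{2k}}{(Y+|t|)^2}\,dt\ll Y^{2k\delta-1+\eta}\qquad(Y\ge1).
\end{equation}
If $G$ is square integrable on our line, then $g(x)=\frac1{2\pi i}\int_{(\sigma)}G(s)x^s\,ds$ exists as a limit in mean, and Plancherel's theorem states that
\begin{equation}\label{plancherel}
\int_0^\infty|g(x)|^2\frac{dx}{x^{1+2\sigma}}=\frac1{2\pi}\int_{\mathbb R}|G(\sigma+it)|^2\,dt.
\end{equation}
By \eqref{weighted} with $Y=1$ this applies to $G(s)=\zeta^k(s)/s$. The first of our two lemmas identifies $g$ in this case, and is classical (compare \cite[Theorem 12.5]{Titchmarsh}).

\begin{lemma}\label{mellin}
For almost all $x>0$,
\[
\Delta_k(x)=\frac1{2\pi i}\int_{(\sigma)}\zeta^k(s)x^s\frac{ds}s.
\]
\end{lemma}

\begin{proof}
For $r\ge1$, Mellin inversion gives
\[
\sum_{n\ge1}d_k(n)e^{-(n/x)^r}=\frac1{2\pi i}\int_{(2)}\zeta^k(s)\Gamma\Big(1+\frac sr\Big)x^s\frac{ds}s.
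\]
Move the line to $\re s=\sigma$ and let $r\to\infty$. For $x\notin\mathbb Z$, the left side minus the residue at $s=1$ tends to $\Delta_k(x)$. On the new line $\Gamma(1+s/r)$ tends boundedly to $1$, so by \eqref{plancherel} the integral converges in mean to the one stated.
\end{proof}

The second lemma says that the Mellin transform
\[
K(s)=\int_0^\infty f(y)y^{-s}\,dy,
\]
which is holomorphic for $\re s<\frac12+\frac1{2k}$, imitates $\chi^k(s)$ up to height $T$.

\begin{lemma}\label{kernel}
In the strip $-1\le\re s\le\frac12$ we have $K(s)\ll1$ for $|t|\le1$, and for fixed $T$ the function $K(s)$ decays exponentially as $|t|\to\infty$. On the line $\re s=\sigma$,
\begin{equation}\label{compare}
1-\frac{K(s)}{\chi^k(s)}\ll\frac1{|s|}+\frac{|s|}{T+|t|}.
\end{equation}
\end{lemma}

\begin{proof}
Put $z=\frac12-s$ and $w=k(1-\beta-s)=\frac12+kz$. Substitute $v=2\pi ky^{1/k}$, split the cosine into two exponentials, and use
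\[
\int_0^\infty v^{w-1}e^{-v/T\pm iv}\,dv=\Gamma(w)\,e^{\pm i\pi w/2}\Big(1\pm\frac iT\Big)^{-w}.
\]
Since $w+\frac{k-1}2=k(1-s)$, the result is
\begin{equation}\label{K}
K(s)=\sqrt k\,(2\pi k)^{-w}\Gamma(w)\sum_\pm e^{\pm i\pi k(1-s)/2}\Big(1\pm\frac iT\Big)^{-w}.
\end{equation}
In the strip $\re w\ge\frac12$, so $K(s)\ll1$ for $|t|\le1$. This also gives \eqref{compare} for $|t|\le1$.

By conjugation it remains to consider $t\ge1$. Stirling's formula, in the form $\Gamma(\frac12+z)=\sqrt{2\pi}\,(z/e)^ze^{O(1/|z|)}$, shows that
\[
\sqrt k\,(2\pi k)^{-w}\Gamma(w)\quad\text{and}\quad\big((2\pi)^{s-1}\Gamma(1-s)\big)^k
\quad\text{are both}\quad\Big(\frac z{2\pi e}\Big)^{kz}e^{O(1/t)}.
\]
Also, with $\theta=\arctan(1/T)\in(0,\frac\pi4]$,
\[
|(1\pm i/T)^{-w}|=|1+i/T|^{-\re w}\,e^{\mp k\theta t}.
\]
So in each of \eqref{chi} and \eqref{K} the term with the minus sign is at most $e^{-\pi t}$ times the other in modulus. Dividing, we obtain
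\[
\frac{K(s)}{\chi^k(s)}=\Big(1+\frac iT\Big)^{-w}\Big(1+O\Big(\frac1t\Big)\Big).
\]
The first factor on the right has modulus at most $e^{-k\theta t}$, which proves the exponential decay. It also equals $1+O(\min(1,t/T))$, which proves \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
By Mellin inversion $f(ny)=\frac1{2\pi i}\int_{(-1)}K(s)(ny)^{s-1}ds$. Sum this against $d_k(n)$ and move the line to $\re s=\sigma$, as the decay of $K$ allows. The only pole crossed is at $s=0$, and we bound its residue by integrating around $|s|=\frac12$. Thus, for $y\ge1$,
\begin{equation}\label{p}
p(y)=\frac1{2\pi i}\int_{(\sigma)}K(s)\zeta^k(1-s)y^{s-1}\,ds+O(y^{-1/2}).
\end{equation}
Now let $s=\sigma+it$ and $F(s)=\zeta^k(s)-K(s)\zeta^k(1-s)$. The functional equation and \eqref{compare} give
\begin{equation}\label{F}
F(s)\ll\frac{|\zeta(s)|^k}{1+|t|}\quad(|t|\le\sqrt T),\qquad
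\frac{F(s)}s\ll\frac{|\zeta(s)|^k}{T+|t|}\quad(|t|>\sqrt T).
\end{equation}
Accordingly we put
\[
D(y)=\frac1{2\pi}\int_{|t|\le\sqrt T}F(s)y^{s-1}\,dt,\qquad
E(x)=\frac1{2\pi}\int_{|t|>\sqrt T}\frac{F(s)}s\,x^s\,dt,
\]
the second integral being a limit in mean. Integrating \eqref{p} and subtracting from Lemma \ref{mellin}, we find for almost all $x\in[X,2X]$ that
\begin{equation}\label{split}
S(x)-P(x)=\int_x^{x'}\big(D(y)+O(y^{-1/2})\big)\,dy+E(x')-E(x).
\end{equation}

By \eqref{F}, Cauchy--Schwarz, and \eqref{weighted} with $Y=1$, we have $D(y)\ll T^{1/4}y^{-1/2}$. As $T\le U^2$, the integrand in \eqref{split} is $O(X^{-\beta})$. The range of integration has length $O(X^{2\beta}/L)$, so the integral has norm $O(1/L)$.

The map $x\mapsto x'$ has derivative at least $1$ and sends $[X,2X]$ into $[X,3X]$. Hence \eqref{plancherel}, \eqref{F}, and \eqref{weighted} with $Y=T$ give
\[
\|E(x')-E(x)\|^2\ll\frac1{X^{1+2\beta}}\int_X^{3X}|E(x)|^2dx
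\ll X^{2\sigma-2\beta}\,T^{2k\delta-1+\eta}.
\]
Since $X^{2\sigma-2\beta}=U^{1-2k\delta}$ and $T=MU\le X$, this is $O(X^\eta M^{2k\delta-1})$.
\end{proof}

\section{The proofs of Theorems \ref{thm3} and \ref{thmk}}

It remains to compute $\|P\|$. Set
\[
b_n=\frac{d_k(n)}{n^{\frac12+\frac1{2k}}}\sin\Big(\frac{\pi n^{1/k}}L\Big),\qquad
V=\frac{2\gamma_k}{\pi^2k}\sum_{n\ge1}b_n^2.
\]

\begin{lemma}\label{meansquare}
For $1\le M\le U$ we have
\[
\big(\|P\|-\sqrt V\big)^2\ll X^\eta\Big(\frac1M+\frac{M^{k-2}}U+\frac{M^{k+1}}{L^4U^2}\Big).
\]
\end{lemma}

\begin{proof}
Write $\lambda_n=2\pi kn^{1/k}$, $A_n(v)=v^{\frac{k-1}2}e^{-\lambda_nv/T}$ and $\rho_n=\exp(-n^{1/k}/M)$. Then
\begin{equation}\label{A}
A_n(v)\ll X^\beta\rho_n,\qquad A_n'(v)\ll X^\beta\rho_n/U\qquad(U\le v\le2U).
\end{equation}
We shall use the bounds $d_k(n)\ll n^\eta$ and $M^k\le X$, together with $\sum_nn^{a-1}\rho_n\ll M^{ka}$ for fixed $a>0$.

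Let $u=x^{1/k}$ with $X\le x\le2X$. The substitution $y=v^k$ gives
\[
P(x)=2\sqrt k\sum_{n\ge1}\frac{d_k(n)}{n^\beta}\int_u^{(x')^{1/k}}A_n(v)\cos\Big(\lambda_nv+\frac{k-1}4\pi\Big)\,dv.
\]
The upper limit is $u+\frac1{kL}+O(\frac1{L^2U})$. Replace it by $u+\frac1{kL}$, and replace $A_n(v)$ by $A_n(u)$. By \eqref{A} this alters the $n$th integral by $O(X^\beta\rho_n/(L^2U))$. We can now integrate the cosine, and we obtain
\begin{equation}\label{PQ}
\|P-Q\|\ll\frac1{L^2U}\sum_{n\ge1}\frac{d_k(n)\rho_n}{n^\beta}\ll X^\eta\frac{M^{\frac{k+1}2}}{L^2U},
\end{equation}
where, with real phases $\phi_n$ independent of $x$,
\[
Q(x)=\frac2{\pi\sqrt k}\sum_{n\ge1}b_nA_n(u)\cos(\lambda_nu+\phi_n).
\]

Square this absolutely convergent series, and write each product of cosines in terms of the frequencies $\lambda_m\pm\lambda_n$. The terms of frequency zero contribute to $\|Q\|^2$ the amount
\begin{align*}
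\frac2{\pi^2k}\sum_{n\ge1}\frac{b_n^2}{X^{1+2\beta}}\int_X^{2X}x^{2\beta}e^{-2\lambda_nx^{1/k}/T}dx
&=V+O\Big(\sum_{n\ge1}b_n^2\min\Big(1,\frac{n^{1/k}}M\Big)\Big)\\
&=V+O(X^\eta/M).
\end{align*}
In the other terms we may suppose that $n\le m$, and then the frequency is $\gg(m-n+1)m^{\frac1k-1}$. Write $dx=ku^{k-1}du$ and integrate by parts once. By \eqref{A}, the maximum and the total variation of $u^{k-1}A_m(u)A_n(u)$ are $O(X^{1+2\beta}\rho_m/U)$. So these terms contribute
\[
\ll\frac1U\sum_{m\ge1}\rho_m\,m^{1-\frac1k}|b_m|\sum_{n\le m}\frac{|b_n|}{m-n+1}
\ll\frac1U\sum_{m\ge1}\rho_m\,m^{-\frac2k+\eta}\ll X^\eta\frac{M^{k-2}}U.
\]
Here we used that the sum over $n$ is $O(m^{-\frac12-\frac1{2k}+\eta})$, as one sees by splitting it at $m/2$. The lemma follows from these estimates, \eqref{PQ}, and the inequality $(\|Q\|-\sqrt V)^2\le|\,\|Q\|^2-V|$.
\end{proof}

The evaluation of $V$ is essentially \cite[Lemma 3.3]{Lester}. We include a proof.

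\begin{lemma}\label{V}
For $L\ge2$ we have
\[
V=C_k\frac{(\log L)^{k^2-1}}L+O\Big(\frac{(\log L)^{k^2-2}}L\Big).
\]
\end{lemma}

\begin{proof}
Comparing Euler products, we see that $d_k^2$ is the Dirichlet convolution $d_{k^2}*g$, where $\sum g(m)m^{-s}$ converges absolutely for $\re s>\frac12$ and equals $a_k$ at $s=1$. The elementary estimate in the divisor problem \cite[\S12.1]{Titchmarsh} gives $\Delta_{k^2}(y)\ll y^c$ for some $c\in(\frac12,1)$, and this bound is trivial for $0<y<1$. Applying it at $y/m$ and summing against $g(m)$, we get
\[
\sum_{n\le y}d_k(n)^2=\int_0^yq(\log v)\,dv+O(y^c),
\]
where $q$ is a polynomial of degree $k^2-1$ with leading coefficient $a_k/\Gamma(k^2)$.

The function $\psi(y)=y^{-1-\frac1k}\sin^2(\pi y^{1/k}/L)$ satisfies $\psi(y)\ll1/(Ly)$ and $\psi'(y)\ll1/(Ly^2)$. Partial summation and the substitution $y=(Lv)^k$ therefore give
\begin{align*}
\sum_{n\ge1}b_n^2&=\int_1^\infty q(\log y)\psi(y)\,dy+O\Big(\frac1L\Big)\\
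&=\frac kL\int_{1/L}^\infty q\big(k\log(Lv)\big)\frac{\sin^2\pi v}{v^2}\,dv+O\Big(\frac1L\Big).
\end{align*}
To finish, insert
\[
q\big(k\log(Lv)\big)=\frac{a_k(k\log L)^{k^2-1}}{\Gamma(k^2)}+O\big((\log L)^{k^2-2}(1+|\log v|)^{k^2-1}\big)
\]
and use $\int_{1/L}^\infty v^{-2}\sin^2(\pi v)\,dv=\frac{\pi^2}2+O(1/L)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm3} and \ref{thmk}]
By Proposition \ref{approx} and Lemma \ref{meansquare}, for any $1\le M\le U$,
\begin{equation}\label{final}
L\big(\|S\|-\sqrt V\big)^2\ll1+X^\eta\Big(\frac L{M^{1-2k\delta}}+\frac{LM^{k-2}}U+\frac{M^{k+1}}{L^3U^2}\Big).
\end{equation}
Decreasing $\varepsilon$ only enlarges the range of $L$, so we may assume that $\varepsilon\le\frac1{2k}$.

For Theorem \ref{thm3} take $k=3$, $\delta=\frac1{12}$ and $M=L^2X^\varepsilon$. Then $M\ll X^{2/9}$, so $M\le U$. The three terms in parentheses on the right of \eqref{final} are
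\[
X^{-\varepsilon/2},\qquad L^3X^{\varepsilon-\frac13}\ll X^{-2\varepsilon},\qquad L^5X^{4\varepsilon-\frac23}\ll X^{-\frac19-\varepsilon}.
\]

For Theorem \ref{thmk} take $\delta=0$ and $M=LX^{\varepsilon/2}$. Then $M^{k-1}\ll UX^{-\varepsilon/2}$, so again $M\le U$. The three terms are now
\[
X^{-\varepsilon/2},\qquad\frac{LM^{k-2}}U\ll X^{-\varepsilon/2},\qquad
\frac{X^{3\varepsilon/2}M^{k-2}}{U^2}\ll X^{\varepsilon-\frac1k}\le X^{-\varepsilon}.
\]

In both cases the choice $\eta=\varepsilon/2$ yields $\|S\|=\sqrt V+O(L^{-1/2})$. Squaring, and using Lemma \ref{V} and the inequality $\frac12(k^2-1)\le k^2-2$, we conclude that
\[
\|S\|^2=C_k\frac{(\log L)^{k^2-1}}L+O\Big(\frac{(\log L)^{k^2-2}}L\Big).
\]
Multiplication by $X^{1-\frac1k}$ gives both theorems.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaCa} S. Baluyot and C. Castillo, \emph{Sign changes of the error term in the Piltz divisor problem}, arXiv:2302.08003.

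\bibitem{BC} S. Bettin and J. B. Conrey, \emph{Averages of long Dirichlet polynomials}, arXiv:2002.09466.

\bibitem{CTZ} X. Cao, Y. Tanigawa and W. Zhai, \emph{On the Tong-type identity and the mean square of the error term for an extended Selberg class}, arXiv:1501.04269.

\bibitem{FI} J. B. Friedlander and H. Iwaniec, \emph{Summation formulae for coefficients of $L$-functions}, Canad. J. Math. \textbf{57} (2005), 494--505.

\bibitem{Hardy} G. H. Hardy, \emph{On Dirichlet's divisor problem}, Proc. London Math. Soc. (2) \textbf{15} (1916), 1--25.

\bibitem{HB} D. R. Heath-Brown, \emph{Mean values of the zeta-function and divisor problems}, Recent Progress in Analytic Number Theory, Vol. 1 (Durham, 1979), Academic Press, 1981, 115--119.

\bibitem{IvicBook} A. Ivi\'c, \emph{The Riemann Zeta-Function}, Wiley, 1985.

\bibitem{Ivic} A. Ivi\'c, \emph{On the divisor function and the Riemann zeta-function in short intervals}, Ramanujan J. \textbf{19} (2009), 207--224.

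\bibitem{Jutila} M. Jutila, \emph{On the divisor problem for short intervals}, Ann. Univ. Turku. Ser. A I \textbf{186} (1984), 23--30.

\bibitem{KP} J. Kaczorowski and A. Perelli, \emph{On the structure of the Selberg class, VI: non-linear twists}, Acta Arith. \textbf{116} (2005), 315--341.

\bibitem{KRRR} J. P. Keating, B. Rodgers, E. Roditty-Gershon and Z. Rudnick, \emph{Sums of divisor functions in $\mathbb F_q[t]$ and matrix integrals}, Math. Z. \textbf{288} (2018), 167--198.

\bibitem{Lester} S. Lester, \emph{On the variance of sums of divisor functions in short intervals}, Proc. Amer. Math. Soc. \textbf{144} (2016), 5015--5027. Numbering as in arXiv:1502.01170.

\bibitem{Leung} S.-K. Leung, \emph{A central limit theorem for coefficients of $L$-functions in short intervals}, arXiv:2405.14834.

\bibitem{Selberg} A. Selberg, \emph{On the normal density of primes in small intervals, and the difference between consecutive primes}, Arch. Math. Naturvid. \textbf{47} (1943), 87--105.

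\bibitem{SW} G. Szeg\H{o} and A. Walfisz, \emph{\"Uber das Piltzsche Teilerproblem in algebraischen Zahlk\"orpern}, Math. Z. \textbf{26} (1927), 138--156.

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Tong} K.-C. Tong, \emph{On divisor problems III}, Acta Math. Sinica \textbf{6} (1956), 515--541.

\end{thebibliography}

\end{document}
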